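# Plane graphs of degree three with stretch $n^{o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every set of $n$ points in the plane, no three collinear, spans a noncrossing straight-line graph of maximum degree 3 with stretch $n^{o(1)}$. For every exponent $\beta>1$ there is also such a graph that is light, is a weak spanner, and has *constant* stretch when an edge $e$ costs $|e|^\beta$. Degree 3 is optimal in these statements.

## 1. Introduction

A *plane graph* on a finite set $P\subset\mathbb R^2$ has noncrossing straight edges. Its *stretch* is the largest ratio of shortest-path distance to Euclidean distance. Ashvinkumar et al. [1] construct light plane graphs of constant stretch that support local routing, with a degree bound of at least 25. How small the degree of a plane spanner can be is a long-standing question ([10, Open Problem 4], [6]). The best previous results are these.

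- Degree 27 suffices for constant stretch [5]. A sequence of improvements led to degree 4, by Bonichon, Kanj, Perković and Xia [4]. Kanj, Perković and Türkoğlu [9] achieved degree 4 with stretch 20.
- Degree 3 suffices if edges may cross (Das and Heffernan [7]).
- Degree 3 suffices for points in convex position [9, 3], for rectangular grids [3], or with Steiner points [3].

Wireless networking uses two standard relaxations of stretch [11]. In a *weak spanner*, any $p,q$ are joined by a path within distance $O(|pq|)$ of $p$. In a *$\beta$-power spanner*, they are joined by a path with $\sum|e|^\beta=O(|pq|^\beta)$. To my knowledge, the best degree bound for plane graphs of either kind was 4, inherited from [4]. I also know of no earlier subpolynomial stretch bound at degree 3 for general point sets.

**Theorem 1.** For every $\varepsilon\in(0,1]$ there is a constant $C$ with the following property. Let $P$ be a set of $n$ points, no three collinear, and let $\Phi$ be the ratio of its largest to its smallest distance. Then $P$ has a plane graph of maximum degree at most 3 and weight at most $C\cdot\mathrm{MST}(P)$ in which any $p,q$ are joined by a path $\pi$ such that

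1. $\sum_{e\in\pi}|e|^{1+\varepsilon}\le C|pq|^{1+\varepsilon}$;
2. $\pi$ lies within distance $C|pq|$ of $p$;
3. $\pi$ has length at most $C\min(n,\Phi)^\varepsilon|pq|$.

Letting $\varepsilon\to0$ slowly gives stretch $n^{o(1)}$.

Degree 2 gives none of these three properties. In a slightly perturbed $\sqrt n\times\sqrt n$ grid, any spanning path or cycle leaves two grid neighbours $\Omega(\sqrt n)$ hops apart. So **the optimal degree is exactly 3 for plane weak spanners, and for plane $\beta$-power spanners for every $\beta>1$.**

I do not prove constant ordinary stretch at degree 3, which remains open. The constant $C$ comes from a compactness argument, and I make no claim about running time or routing.

**Outline.** As in [7], we connect a sparse set of hubs and spread each hub's edges over nearby points. The difficulty is to insert all other points without crossings while keeping close pairs close. We divide those points among disjoint convex sets attached to the hubs, and minimise the total perimeter. The key fact (Lemma 12) is that at most two of these sets then come near any point. One path through each set and a matching between the paths complete the graph.

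**Conventions.** Put $\beta=1+\varepsilon$. Choose constants
$$\varepsilon\gg\alpha\gg s\gg\kappa\gg 1/L,$$
each sufficiently small in terms of the earlier ones, with $2\pi/s$ an even integer. Put $m=s/100$. By Ramsey's theorem there is a $k$ such that any $k$ points contain $4\pi/s$ points whose connecting lines are all within angle $m/10$ of one direction.

The notation $O(\cdot)$ hides absolute constants. The symbols $\lesssim$ and $\asymp$, and the word *bounded*, allow dependence on $\varepsilon$ only.

By a small perturbation, assume that all distances in $P$ are distinct. If $n<k$, sort $P$ along a direction far from perpendicular to every pair. The resulting path has bounded stretch. So assume $n\ge k$.

## 2. Hubs and the backbone

Let $r(p)$ be the radius of the smallest disk centred at $p$ that contains $k$ points of $P$. Scan $P$ by increasing $r$. Make $p$ a *hub* if every earlier hub is at distance at least $Lr(p)$. Let $R$ be the set of hubs, and put
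$$b_v=\sqrt L\,r(v),\qquad \rho_0(z)=\operatorname{dist}(z,R).$$

**Lemma 2.**

(a) Distinct hubs satisfy $|vw|\ge L\max(r(v),r(w))$.

(b) Each $p\in P$ has a hub $w$ with $r(w)\le r(p)$ and $|pw|\le Lr(p)$.

(c) Each disk $B(v,10b_v)$ contains boundedly many points of $P$.

*Proof.* Parts (a) and (b) are immediate. Together they give $r(p)\ge r(v)/2$ for $p\in B(v,10b_v)$. For $M\ge1$, a disk of radius $Mt$ contains $O(kM^2)$ points with $r(p)\ge t$, which gives (c). ∎

Call a segment $ab$ between hubs *clear* if $\rho_0(z)\ge\alpha\min(|za|,|zb|)$ for all $z\in ab$. Call $ab$ and $a'b'$ *twins* if $|aa'|$ and $|bb'|$ are at most a tenth of the shorter length. The *backbone* is a maximal set of clear edges of a Delaunay triangulation of $R$ that contains no twins.

**Lemma 3.**

(a) If $ab\neq a'b'$ are backbone edges and $|aa'|\le s\min(|ab|,|a'b'|)$, then the directions of $b-a$ and $b'-a'$ differ by more than $100s$.

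(b) Any hubs $v,w$ are joined by a backbone path in $B(v,4|vw|)$ with $\sum|e|^\beta\le12|vw|^\beta$.

*Proof.* (a) Suppose otherwise, with $\ell=|a'b'|\le|ab|$. The point $z\in ab$ at distance $\ell$ from $a$ is within $101s\ell$ of $b'$. Clearness gives $|zb|\le101s\ell/\alpha$, so the edges are twins.

(b) The Delaunay triangulation has stretch less than 2 [12]. So it suffices to join the ends of each Delaunay edge $ab$ by a backbone path of cost at most $3|ab|^\beta$ that stays within distance $|ab|$ of the segment. We use induction on $|ab|$.

If $ab$ is clear, then it or a twin $a'b'$ is in the backbone. Join $a$ to $a'$ and $b$ to $b'$ by Delaunay paths of length at most $|ab|/5$, and apply induction to their edges. The cost is at most $(1.44+1.2)|ab|^\beta$, and the path stays within $0.4|ab|$ of $ab$.

If $ab$ is not clear, some hub sees it at angle at least $\pi-4\alpha$. So does the apex $c$ of the Delaunay triangle on that side. Let $x\ge y$ be the lengths of $ac$ and $cb$. Then $|ab|\ge x+y\cos4\alpha$. Since $\beta\cos 4\alpha\ge1$,
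$$|ab|^\beta\ge x^\beta+\beta x^{\beta-1}y\cos4\alpha\ge x^\beta+y^\beta .$$
Apply induction to $ac$ and $cb$. The resulting path stays within $x+4\alpha y\le|ab|$ of $ab$. ∎

The rest of the paper proves the following statement, which loses only a constant factor in ordinary length.

**Proposition 4.** There is a plane graph $G$ on $P$ of maximum degree at most 3 that contains, for each hub $v$, a path $\Pi_v\subset B(v,b_v)$ of length $\lesssim r(v)$, and satisfies:

(a) For each backbone edge $vw$, the paths $\Pi_v$ and $\Pi_w$ are joined by a path of length $\lesssim|vw|$.

(b) For all $p,q\in P$, either $d_G(p,q)\lesssim|pq|$, or there are distinct hubs $v,w$ such that $d_G(p,\Pi_v)$, $d_G(q,\Pi_w)$ and $|vw|$ are all $\lesssim|pq|$.

*Proof of Theorem 1.* Proposition 4 and Lemma 3(b) give properties 1 and 2 for $G$. In particular, $p$ and $q$ are connected by edges of length $\lesssim|pq|$. The weight of a minimum spanning tree is $\int_0^\infty(c(t)-1)\,dt$, where $c(t)$ counts the components formed by edges of length at most $t$. Hence $\mathrm{MST}(G)\lesssim\mathrm{MST}(P)$.

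Every connected weighted planar graph has a subgraph that preserves distances within a factor 3 and weighs at most twice its minimum spanning tree [2]. Passing to this subgraph preserves properties 1 and 2 up to constants.

Finally, take $\pi$ simple. The bound in property 3 with $n$ follows from property 1 by Hölder's inequality. The bound with $\Phi$ follows because every edge has length at least $|pq|/\Phi$. ∎

## 3. Assigning points to ports

### Ports

Cut the circle of directions into half-open *sectors* of length $s$. For an interval $I$ of directions, let $I^{+t}$ be $I$ extended by $t$ at each end. For each backbone edge, of direction $\phi$, choose $\sigma\in[2s,3s]$ so that $\phi\pm\sigma$ are at least $20m$ from all sector endpoints. The excluded values have measure at most $80m<s$.

A hub $v$ has the following *ports*, each with an interval called its *core*:

- an *edge port* with core $[\phi-\sigma,\phi+\sigma]$, for each edge leaving $v$ in direction $\phi$;
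- a *sector port* for each sector not contained in an edge core at $v$, with that sector as its core.

There are at most $4\pi/s$ ports at $v$. The *home port* of a direction is the edge port whose core contains it, if there is one, and otherwise the port of its sector.

Call a family of cores *compatible* if its sectors are distinct, none of them lies in one of its edge cores, and the centres of its edge cores are more than $100s$ apart. The cores at one hub are compatible. By the choice of $\sigma$:

> (∗) In a compatible family, no direction lies in three of the intervals $I^{+7m}$. Each core contains a *private* direction, which lies in no other $I^{+7m}$.

### Needles and channels

For $x$ off the backbone, let $\lambda(x)$ be the length of a shortest curve from $x$ to $R$ that does not cross the backbone. Such a curve can bend only at hubs, so it is a segment. For $x\in P\setminus R$ call it the *needle* $N_x$, and call its hub $v_x$. Along the needle, $\lambda(z)=|zv_x|$. Two needles meet only at a common hub, since otherwise there would be a bent shortest curve or three collinear points.

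The function $\lambda$ is 1-Lipschitz along segments that miss the backbone. Also $\lambda\le\rho_0/\alpha$: walk towards the nearest hub and, on hitting an edge, follow it to its nearer end.

A *spoke* is a needle directed away from its hub, or a backbone edge directed away from one end, which we call its hub. If $z$ lies on a needle, or on the first half of an edge, at distance $t$ from the hub, then
$$\rho_0(z)\ge\alpha t. \tag{1}$$
Consequently $B(v,20b_v/\kappa)$ meets only needles and edges incident to $v$, and there $\lambda(z)=\rho_0(z)=|zv|$.

Let $g$ be a needle and $g'$ another spoke. Suppose that both have length at least $\Lambda$, their directions differ by at most $10s$, and their hubs are at distance $d\le\kappa^{3/2}\Lambda$. Measure *height* along $g$ from its hub. Their *channel* is the trapezoid between them at heights from $2d$ to $(1-60s^2)\Lambda$. By (1), it contains no hub above height $O(d/\alpha)$. A third spoke is *between* $g$ and $g'$ if it meets the channel at a height in $[\kappa\Lambda/2,2\kappa\Lambda]$.

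**Lemma 5.** Suppose an edge, or a needle of length at least $\Lambda$, is between $g$ and $g'$. Then it runs inside the channel from height $O(d/\alpha)$ to height $\Lambda/2$. It starts at a hub within $O(d/\alpha^2)$ of theirs, and its direction lies between theirs up to an error $\kappa$.

*Proof.* By (1), it ends at a hub within $O(\kappa\Lambda/\alpha)$ of the meeting point. Moving towards that hub, it cannot cross $g$ or $g'$, reach the top of the channel, or stop above height $O(d/\alpha)$. So it descends to that height, and (1) now locates its hub.

In the other direction it reaches height $\Lambda/2$, because a needle is long enough and an edge finds no hub at which to stop. The bound on its direction follows. ∎

### The assignment

We designate some spokes as *leaders*. Initially these are the directed backbone edges, each belonging to its edge port. Process the points $x\in P$ outside all disks $B(v,2b_v)$ by decreasing $\lambda(x)$. Put $\Lambda=\lambda(x)$ and $t=\kappa\Lambda$, and let $\theta_x$ be the direction of $N_x$. The first applicable rule assigns a set containing $x$, its *tether*, to a port.

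1. If $N_x$ meets an earlier crossbar (defined in rule 3), the tether is the part of $N_x$ from $x$ to the first such meeting. It goes to that crossbar's port.
2. If $t\le10b_{v_x}$, the tether is $N_x$. It goes to the home port of $\theta_x$ at $v_x$.
3. Suppose a leader $g'$ of length at least $\Lambda$ has its hub within $\kappa^{3/2}\Lambda$ of $v_x$, its port has core $I$ with $\theta_x\in I^{+m}$, and no leader is between $N_x$ and $g'$. Choose a *crossbar*: a compact connected set joining $N_x$ to $g'$ in their channel, at heights in $[t/2,2t]$, on which $\lambda=t$. The tether is the crossbar together with the part of $N_x$ where $\lambda\ge t$. It goes to the port of $g'$.
4. Otherwise $N_x$ becomes a leader. It is its own tether and goes to the home port of $\theta_x$ at $v_x$.

The crossbar in rule 3 exists. An edge meeting the channel above height $t/2$ would have to run down it, and so would be between $N_x$ and $g'$. Hence no edge does, and there $\lambda$ equals the height up to a factor $1\pm12s$. (On $g'$ we take the limit from inside the channel.) The level set $\{\lambda=t\}$ separates height $t/2$ from height $2t$, so it contains a continuum joining the two long sides.

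A crossbar avoids every disk $B(w,10b_w)$. Otherwise $t\le10b_w$, which forces $w=v_x$, and rule 2 would have applied.

**Lemma 6.**

(a) Away from the hubs, leaders and tethers of different ports are disjoint, except for the two ports of one edge.

(b) Consider a tether from rule 3, or a tether from rule 1 that ends on its crossbar. Seen from the hub of $g'$, it has distance at most $(1+s)\Lambda$ and directions in $I^{+2m}$. If $g'$ is an edge, then seen from the other end it has directions within $3m$ of the core there.

*Proof.* (a) Rule 1 stops new needles at old crossbars. A new crossbar misses the other leaders by rule 3. It misses earlier tethers from rules 1 and 3, since $\lambda>t$ on them. It could meet an earlier tether from rule 2 only inside some $B(w,10b_w)$, which it avoids.

(b) The part of the channel above height $t/2$ has directions within $O(\sqrt\kappa)$ of $I^{+m}$. Follow a later needle upwards from the crossbar. Since $\lambda$ increases along it, it stays above height $t/2$. It leaves the channel only through the top, and then has length $O(s^2\Lambda)$ left. The same holds for $N_x$. This proves the first assertion.

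If $g'$ is an edge $e$, cross the top of the channel from $N_x$ to $e$ and follow $e$ to its far end. Comparing this curve with $N_x$ gives $|e|\ge(2-O(s))\Lambda$. Seen from the far end, the tethers therefore make angle at most $(\sigma+2m)(1+O(s))\le\sigma+3m$ with $e$. ∎

**Lemma 7.** Let $g\ne g'$ be leaders whose hubs are within $\kappa^2\Lambda$, where $\Lambda$ is the smaller of their lengths.

(a) Their directions differ by at least $m/2$.

(b) If $g$ is an edge and $g'$ a needle, the direction of $g'$ is not in the core of $g$.

(c) If both are needles, their directions lie in different sectors.

*Proof.* In a counterexample the directions differ by less than $10s$, so by Lemma 3(a) at least one of $g,g'$ is a needle. Consider the *bundle* formed by $g$, $g'$, and all edges and leader needles of length at least $\Lambda$ between them, ordered across the channel.

By Lemma 5, its hubs are within $O(\kappa^2\Lambda/\alpha^2)$ of each other. It contains at most one edge. That edge is longer than every needle in the bundle, since otherwise its far end would violate (1).

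When a needle of the bundle was processed, any leader between it and an existing member was itself a member, again by Lemma 5. Rule 3 did not apply, so:

> (†) The needle's direction is not within $m$ of the core of a member adjacent to it at that time.

If (a) fails, the last member created contradicts (†). If (b) fails, the first needle created contradicts (†). Part (b) also shows that every leader needle belongs to a sector port.

Suppose (c) fails with sector $S$, and let $g'$ be the later needle. It is the last member created. Its neighbour $g''$ has direction within $\kappa$ of $S$, and by (†) the core of $g''$ does not contain $S$. So $g''$ is a needle in an adjacent sector, with direction within $\kappa$ of their common endpoint.

By (†), the direction of $g'$ is at least $m$ from that endpoint. Since $g''$ is between $g'$ and $g$, the direction of $g$ is within $2\kappa$ of the endpoint. Thus all members from $g''$ to $g$ have directions within $O(\kappa)$ of each other. The last of them created contradicts (†). ∎

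Define the *length* $\ell_i$ of a port $i$ as follows. For an edge port it is half the length of the edge. For a sector port it is the length of its unique leader, or $10b_v/\kappa$ if it has none.

Call ports $i,j$ *linked* if their hubs are within $\kappa^2\min(\ell_i,\ell_j)$. Linked ports at distinct hubs both have leaders. Lemmas 3(a) and 7 therefore give:

> (∗∗) Pairwise linked ports have compatible cores.

In particular, for fixed $M$, boundedly many ports of length at least $t$ have their hubs in a given disk of radius $Mt$.

## 4. Anchors and convex regions

### The construction at a hub

Fix a hub $v$ with $D$ ports. Choose $D-2$ points of $P\cap B(v,r(v))$ whose connecting lines are within $m/10$ of one direction, which we call horizontal.

Choose a *vertical* direction within $100s$ of the perpendicular, subject to two conditions:

- Up and down each lie in only one interval $I_i^{+7m}$. This excludes less than half of the choices.
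- Vertical makes an angle $\gtrsim1$ with every line through two points of $P\cap B(v,10b_v)$. This is possible by Lemma 2(c).

Duplicate the leftmost and rightmost chosen points, placing each copy a tiny distance vertically below its original. The resulting $D$ points are the *anchors* of $v$. No constant will depend on this tiny distance.

By (∗), there are two consecutive ports that include every port whose interval $I_i^{+7m}$ contains the rightward direction. Give them the two rightmost anchors, with the counterclockwise port above. Do the mirror image on the left.

The other ports point upwards or downwards. Give them distinct remaining anchors so that, in counterclockwise order, the upper ports' anchors run from right to left and the lower ports' anchors from left to right. Write $h_i$ for the anchor of port $i$.

Let $J_i$ be $I_i$ extended at each end by an amount in $[4m,5m]$, to be chosen in Lemma 10. For the two ports containing a vertical direction, let $W_i$ be the cone with apex $h_i$ and directions $J_i$. For an upper port $i$ to the right of vertical, with counterclockwise neighbour $i'$, let $W_i$ consist of the points that are

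- to the right of the vertical line through $h_i$,
- above the ray from $h_i$ in direction $\min J_i$, and
- below the ray from $h_{i'}$ in direction $\max J_i$.

Treat the other three quadrants symmetrically. Each $W_i$ is closed and convex. Call its two nonvertical bounding rays its *sides*.

Moving from right to left through the upper right ports, the rays start further left and become steeper. The following facts can be read off from this and its symmetric versions.

- **(W1)** $W_i$ lies in a cone of angle less than 2 radians with apex $h_i$. A point $z\in W_i$ is at distance $\gtrsim|zh_i|$ from every anchor of $v$. A point $z$ on a side with origin $o$ is at distance $\gtrsim|zo|$ from them.
- **(W2)** Nonconsecutive $W_i$ are disjoint.
- **(W3)** A point at distance at least $b_v$ from $v$ lies in $W_i$ if its direction from $v$ is in $I_i^{+3m}$. It lies in $W_i$ only if its direction from each anchor of $v$ is in $I_i^{+6m}$.
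- **(W4)** The complement of $\bigcup W_i$ consists of two tiny triangles containing no point of $P$, and one trapezoid in each vertical slab between consecutive anchors. Each trapezoid has these anchors on its boundary and lies within $O(r(v)/m)$ of $v$.

Let $\Pi_v$ be the left-to-right path through the $D-2$ chosen points and all points of $P$ in the trapezoids. It meets the sets $W_i$ only at anchors. By the choice of vertical, it has bounded stretch and length $\lesssim r(v)$.

**Lemma 8.** Let $i,j$ be linked ports, let $u\in I_i^{+6m}\cap I_j^{+6m}$, and suppose $I_j$ is clockwise of $I_i$. Then $h_j$ lies to the right of the line through $h_i$ directed by $u$, and the line $h_ih_j$ makes angle at least $m/2$ with $u$.

*Proof.* At a common hub, this is how the anchors were assigned.

At distinct hubs, (1) shows that the line through the hubs makes angle at least $\alpha/2$ with both leaders, hence at least $\alpha/4$ with $u$. By Lemma 7, the leader of $j$ points at least $m/2$ clockwise of the leader of $i$. If it started on the left, the two would cross. Replacing hubs by anchors changes the angle by only $O(1/L)$. ∎

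### Regions

We define one compact convex *region* $K$, with anchor set $A_K$, for each sector port and each backbone edge.

- For a sector port $i$ at $v$, let $K=W_i\cap B(v,\ell_i')$ and $A_K=\{h_i\}$. The radius $\ell_i'\in[(1+s)\ell_i,(1+2s)\ell_i]$ is chosen in Lemma 10.
- For an edge with ports $i,j$, let $K=W_i\cap W_j$ and $A_K=\{h_i,h_j\}$.

Truncate the sides at length $(1+3s)\ell_i$ for sector ports and $1.1\ell_i$ for edge ports. The boundary of each region then lies in its truncated sides, its vertical segments and its circular arc.

Let $A$ be the set of all anchors, and put $\rho(z)=\operatorname{dist}(z,A)$. Let $X$ be the set of points of $P$ on none of the paths $\Pi_v$. Lemma 2(b) gives $\rho(p)\le(L+2)r(p)$. Hence:

> (D) For fixed $M$, a disk of radius $Mt$ contains boundedly many points $p\in P$ with $\rho(p)\ge t$.

**Lemma 9.**

(a) If $z\in K$, then $\rho(z)\gtrsim\operatorname{dist}(z,A_K)$. If $z$ lies on a side with origin $o$, then $\rho(z)\gtrsim|zo|$. Only regions with a port at $v$ meet $B(v,20b_v)$.

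(b) There are pairwise disjoint compact connected sets $T_K$, with $A_K\subset T_K\subset K$, that cover $X$.

*Proof.* (a) Let $v$ be the nearer hub of $K$, or the hub of the side. If $|zv|\le20b_v/\kappa$, then $v$ is the nearest hub and (W1) applies. Otherwise $z$ is within $O(s|zv|)$ of the leader, so clearness and (1) give $\rho_0(z)\ge\alpha|zv|/2$. By Lemma 2(a), $z$ then lies outside $B(w,20b_w)$ for every hub $w$, and so $\rho(z)\ge\rho_0(z)/2$.

(b) At each hub, give the overlap of two consecutive sets $W_i$ to the more nearly vertical one. For the leftmost and rightmost pairs, give it to the upper one. This leaves disjoint convex tiles, each containing its anchor. Assign to port $i$:

- its tile inside $B(v,b_v)$;
- the points of the annulus $b_v<|zv|\le2b_v$ whose direction has home port $i$;
- its leader and tethers outside the disks $B(w,2b_w)$.

The first two pieces join along a private direction. Unite the sets assigned to the two ports of each edge. By Lemma 6 and (W3), the resulting sets are connected, disjoint, and contained in their regions. Inside the disks, keep only finitely many arcs connecting the anchors, the points of $X$ and the entering spokes. This makes the sets compact. ∎

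**Lemma 10.** The intervals $J_i$ and radii $\ell_i'$ can be chosen so that, for some $\gamma\gtrsim1$, every $x\in P\setminus A$ has the following property. The disk $B(x,\gamma\rho(x))$ meets at most one side, and no vertical segment or arc of a region's boundary. If $x\in B(v,10b_v)$, it meets no side.

*Proof.* The choice of vertical handles the vertical segments. By (D) and Lemma 9(a), boundedly many points lie near the possible positions of an arc, so its radius can be chosen to avoid them.

Choose the sides by decreasing port length. Say that $x$ is *near* a side if its distance from it is at most $m\rho(x)/10$. In that case $\rho(x)\asymp|xo|$, where $o$ is the origin of the side.

Consider a side of a port $i$ at $v$, with origin $o$. Let $Y$ consist of the non-anchor points in $B(v,10b_v)$, and the points near both an earlier side and some possible position of this side. It suffices to show that $|Y|$ is bounded. We can then choose the direction of the side at angle $\gtrsim1$ from every point of $Y$.

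By (∗∗), boundedly many earlier sides contribute to $Y$. Take one, with origin $o'$. A point $x$ near both sides has $\rho(x)\gtrsim|oo'|$.

- If the two ports are not linked, then $|xo|\lesssim\ell_i\lesssim|oo'|$.
- If they are linked, compatibility makes the directions of the sides differ by at least $5m$. So $|xo|=O(|oo'|/m)$.

In both cases (D) bounds the number of such points. ∎

For $x\in X$, the disk $B(x,\gamma\rho(x))$ consequently misses all the paths $\Pi_v$.

## 5. A packing of minimum perimeter

A *packing* is a partition of $X$ into sets $X_K\subset K$ such that the *hulls* $C_K=\operatorname{conv}(A_K\cup X_K)$ are pairwise disjoint. The next lemma resembles the classical trimming of noncrossing convex sets to nonoverlapping ones; see [8].

**Lemma 11.** Let $T_K$ be pairwise disjoint compact connected sets, with $A_K\subset T_K\subset K$, that cover $X$. Then there is a packing with $C_K\subset\operatorname{conv}T_K$ for all $K$.

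*Proof.* The sets are at positive distance from each other. So we may replace each by a connected finite union of short segments with endpoints in it, keeping its anchors and its points of $X$. We now make the sets convex one at a time. We keep the hypotheses, keep earlier sets convex, and never enlarge a convex hull.

Let $T$ be the next set and $H=\operatorname{conv}T$. If $H$ has no interior then $T=H$ already. Otherwise call the components of $\partial H\setminus T$ *lids*. They are open segments.

By Lemma 9(a), every other set $T'$ has its anchors outside $H$. So each component of $T'\cap H$ meets a lid. It meets only one, because a curve in $H$ joining two lids would separate $T$. Different components meeting the same lid do not interleave, so the intervals spanned by their contacts are disjoint or nested.

Give each component a line parallel to its lid and just outside $H$. Use a larger offset for a more deeply nested interval. Delete the component and its continuation up to this line, and join the cut ends by a segment of the line.

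For small offsets, the sets remain connected and disjoint, and they lose no anchor and no point of $X\setminus H$. Each new segment lies in the old convex hull of its set. A convex set is merely cut by a line. Now replace $T$ by $H$.

When all the sets are convex, let $X_K=X\cap T_K$. ∎

Lemmas 9(b) and 11 show that a packing exists. **Fix one of minimum total perimeter**, where the perimeter of a segment is twice its length.

**Lemma 12.** There is $\eta>0$, depending only on $\varepsilon$, such that for every $x\in X$ the disk $B(x,\eta\rho(x))$ meets at most two hulls.

*Proof.* For $x\in B(v,10b_v)$ this follows from (W2) and Lemmas 9(a) and 10. Suppose it fails for the other points. Then there is a sequence of instances, normalised so that $x=0$ and $\rho(0)=1$, in which three hulls approach $0$.

**The limit.** Pass to a subsequence in which the anchor sets converge locally to a closed set, with complement $\Omega$. A compact subset of $\Omega$ contains boundedly many points of $X$, by (D). It meets boundedly many regions, by Lemma 9(a) and (∗∗). So we may assume that all these points, regions, sides and hulls converge.

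Write $\bar C$ for the limit of a hull $C$. It is convex, and locally a polygon in $\Omega$, possibly degenerate. For $z\in\bar C\cap\Omega$, say that $C$ has a *corner* at $z$ if $z$ is an extreme point of $\bar C$. Otherwise say that $C$ *passes* through $z$. Every corner is a limit of points of $X$. Two hulls passing through the same point pass along the same line, since otherwise they would cross before the limit.

Let $z\in\Omega$ be a limit of points of $X$. By Lemma 10, at most one hull through $z$ has $z$ on the boundary of its limit region. Call that hull *tight* at $z$. The region of every other hull through $z$ contains a fixed neighbourhood of $z$.

A tight hull that passes through $z$ does so along a side of its region. Before the limit, it contains a chord of a small fixed disk around $z$. Every other hull meets this disk on one side of the chord. We call the side contained in the tight hull's region *inner*, and the other side *outer*.

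**Claim 1.** Suppose that $C$ has a corner at $z\in\Omega$ and another limit hull contains $z$. Then a tight hull $B$ passes through $z$, and $C$ is the only hull through $z$ on its outer side.

Remove from $C$ its points converging to $z$, and take the convex hull of its remaining points and anchors. This cuts off at least a fixed cap, so the perimeter drops by a positive constant.

Suppose we can join the removed points to other hulls by curves of length $o(1)$, respecting the regions. Add these curves one at a time, stopping each at the first set it meets. The convex hulls of the receiving sets gain $o(1)$ in perimeter. Lemma 11 then gives a better packing, a contradiction.

Such curves exist if no other hull through $z$ is tight. So some $B\ne C$ is tight. If $B$ had a corner at $z$, we could apply the same argument to $B$. Hence $B$ passes through $z$.

If $C$ is on the inner side of $B$, we can head straight for $B$, staying in its region. If $C$ and another hull through $z$ are both on the outer side, we can head for that hull while staying on the outer side. This proves Claim 1.

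By Claim 1, at most one hull has a corner at $0$. So at least two pass through $0$, along a line $\Gamma$, and they are ordered across it. Call two consecutive passing hulls a *free pair* unless one is tight at $0$ and the other is on its outer side. Let $\Gamma_0$ be the component of $0$ in $\Gamma\cap\Omega$.

**Claim 2.** Both limit hulls of a free pair $C,D$ contain $\Gamma_0$.

The line $\Gamma$ weakly separates $\bar C$ from $\bar D$. Suppose their common segment ends at $z\in\Gamma_0$. Then one of them, say $C$, has a corner at $z$. Take $B$ from Claim 1.

If $B=D$, then $\Gamma$ supports the limit region of $D$. So $D$ is also tight at $0$, with $C$ on its outer side, and the pair is not free.

If $B\ne D$, then $D$ is on the inner side of $B$. So $B$ runs along $\Gamma$ between $C$ and $D$. It cannot end anywhere on $[0,z)$, since a corner with passing hulls on both sides contradicts Claim 1. Thus $B$ passes through $0$ between $C$ and $D$, and they are not consecutive. This proves Claim 2.

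**Conclusion.** If a hull $B$ is tight at $0$, it passes through $0$ by Claim 1. Let $a$ be the limit of the origin of its side. By Lemma 9(a), $a$ is an end of $\Gamma_0$.

If no hull is tight at $0$, there is a free pair. By (W1) and Lemma 9(a), a limit region through $0$ contains no full line. So $\Gamma_0$ has an end, which we call $a$.

Let $u$ be the direction from $a$ to $0$. By Lemma 9(a), each hull containing $\Gamma_0$ has an anchor converging to $a$. The ports of these anchors, and the port of the tight side if there is one, have lengths bounded below. They are therefore eventually pairwise linked. By (W3), they all have $u$ in the limit of $I^{+6m}$. So (∗) and (∗∗) show that at most two hulls are tight at $0$ or belong to a free pair.

If no hull is tight, all hulls through $0$ pass and belong to free pairs. This is a contradiction.

So some hull $B$ is tight. At most one hull is on its outer side, since two would give a free pair not involving $B$. Hence there is a hull $D$ next to $B$ on its inner side. It passes through $0$ and forms a free pair with $B$.

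By symmetry, suppose the tight side is the clockwise side of $B$'s port. The outer side is then the right-hand side when facing in direction $u$, and the core of $D$ is clockwise of the core of $B$. Both hulls contain segments that start at their anchors and converge to $[a,0]$. These segments are disjoint, and by Lemma 8 the one in $D$ starts on the right. So $D$ is on the outer side of $B$, a contradiction. ∎

## 6. The graph

### One path in each hull

**Lemma 13.** Each set $A_K\cup X_K$ has a simple spanning path, with each anchor as an endpoint, such that the arc between any two points $z,z'$ of the curve has length $\lesssim|zz'|$.

*Proof.* We first change coordinates. At an anchor $h$, let $f$ be the coordinate along the bisector of the cone in (W1). Then $f(z)\asymp|zh|$ on $K$.

If $K$ has one anchor, let $y$ be the perpendicular coordinate and use the map $(f,y)/(4\ell_i)$. If it has anchors $h,h'$, let $y$ be the signed distance from the line $hh'$ and use $(f,y)/(f+f')$. Either map is projective and, up to scaling, has bounded distortion on $K$.

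In the new coordinates $(x,y)$, the anchors are $(0,0)$ and possibly $(1,0)$. The region satisfies $|y|\lesssim w(x)$, where $w(x)=\min(x,1-x)$. By (D) and Lemma 9(a), each dyadic range of $w$ contains boundedly many points.

We can therefore choose vertical cuts $x_j$, with $x_{j+1}-x_j\asymp w(x_j)$, each at distance $\gtrsim w(x_j)$ from all points. Any segment that joins points of different strips, or ends at an anchor, then has bounded slope.

Let $\tau>0$ be a sufficiently small constant. In strip $j$, choose $|\tau_j|\le\tau$ so that the level lines of $x+\tau_jy$ make an angle $\gtrsim1$ with every pair of its points. Sort the strip by this function, and concatenate the strips.

Let $\tau(x)$ equal $\tau_j$ on the range occupied by the points of strip $j$, and interpolate linearly across the gaps at the cuts. Then $g(x,y)=x+\tau(x)y$ has bounded Lipschitz constant on the region, and $|\tau'(x)y|\lesssim\tau$.

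The function $g$ increases at a rate $\gtrsim1$ along every edge of the path. Within a strip this follows from the choice of $\tau_j$. On the other edges it follows from their bounded slope and the smallness of $\tau$. So the path is simple and satisfies the length bound. ∎

These paths lie in disjoint hulls. They meet the paths $\Pi_v$ only at anchors.

### A matching between the paths

We join nearby paths by a closest-first matching, in the spirit of [3]. We may assume $\eta\le\gamma$.

A *candidate* is a segment $xy$ between points of $X$ in different hulls such that $|xy|\le\eta\rho(x)/10$ and its interior meets none of the paths. Scan the candidates by increasing length. Accept a candidate $e$ unless an accepted segment lies within distance $|e|$ of it. The accepted segments are pairwise disjoint.

Let $G$ consist of the paths $\Pi_v$, the paths of Lemma 13, and the accepted segments.

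**Lemma 14.** There is $\eta'\gtrsim1$ such that if $x\in X$, $y\in P$ and $d=|xy|\le\eta'\rho(x)$, then $d_G(x,y)\lesssim d$.

*Proof.* We have $y\in X$ by the remark after Lemma 10. If $x$ and $y$ are in the same hull, use Lemma 13. Otherwise, by Lemma 12, their two paths are the only paths meeting $B(x,\eta\rho(x))$.

The segment $xy$ contains a subsegment from one path to the other whose interior meets neither. Extend it along the two paths to $x$ and $y$. By Lemma 13, this gives a curve of length $\lesssim d$ that crosses no path.

A shortest such curve is polygonal, with its vertices on the two paths. One of its edges joins the two paths, and for small $\eta'$ this edge is a candidate. Either it was accepted, or a nearby segment of no greater length was.

So an accepted segment of length $\lesssim d$ lies within distance $\lesssim d$ of $x$. It must join the same two paths. Lemma 13 now gives $d_G(x,y)\lesssim d$. ∎

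### Proof of Proposition 4

Identify each duplicated anchor with its original. The displacement was arbitrarily small and no three points are collinear, so $G$ remains plane. The degrees are as follows.

- A point of $X$ has at most two path edges and one matching edge.
- An interior vertex of $\Pi_v$ has two edges of $\Pi_v$ and at most one hull edge.
- An end of $\Pi_v$ has one edge of $\Pi_v$ and at most two hull edges.

So the maximum degree is at most 3. Part (a) is Lemma 13 for the region of the edge.

For part (b), suppose Lemma 14 applies to neither $(p,q)$ nor $(q,p)$. If $p\in X$, then $\rho(p)\lesssim|pq|$, and Lemmas 9(a) and 13 join $p$ to an anchor by a path of length $\lesssim|pq|$. The same holds for $q$.

Thus in all cases $p$ and $q$ reach vertices $p'\in\Pi_v$ and $q'\in\Pi_w$ at cost $\lesssim|pq|$, and $|p'q'|\lesssim|pq|$. If $v=w$, the bounded stretch of $\Pi_v$ gives $d_G(p,q)\lesssim|pq|$. Otherwise Lemma 2(a) gives $|vw|\le2|p'q'|\lesssim|pq|$. ∎

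This completes the proof of Theorem 1.

**Remark.** The hypothesis $\beta>1$ is used only in Lemma 3(b), to replace a Delaunay edge by the other two sides of a nearly flat triangle. In ordinary length, these small losses can accumulate over many scales. Proposition 4 shows that they are the only obstacle to constant stretch in this construction.
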